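\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newcommand\E{{\mathbb E}}
\newcommand\BBP{{\mathbb P}}
\newcommand\BBR{{\mathbb R}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Dedecker--Merlev\`ede--Rio bound for non stationary martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the bound of Dedecker, Merlev\`ede and Rio for the Zolotarev distance of order $r$ between the law of a square integrable martingale and the Gaussian law with the same variance. The proof is one telescoping sum, whose error terms are all controlled by one oscillation estimate for the heat equation. For $r\le 2$, it yields the bound with numerical constants and one term fewer. For $2<r\le 3$, we show that the bound is false as stated. The same proof gives it once a term accounting for the very large increments is added.
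\end{abstract}

\section{Introduction and Notations}

Let $(\xi_k)_{k\ge1}$ be square integrable martingale differences for a filtration $({\mathcal F}_k)_{k\ge0}$. Set $\sigma_k=\Vert\xi_k\Vert_2$ and
\[
M_n=\sum_{k=1}^n\xi_k\,,\qquad V_n=\sum_{k=1}^n\sigma_k^2\,,\qquad \langle M\rangle_n=\sum_{k=1}^n\E(\xi_k^2|{\mathcal F}_{k-1})\,,
\]
with $M_0=V_0=0$. Our subject is the distance between the law $P_{M_n}$ of $M_n$ and the centered normal law $G_{V_n}$ with variance $V_n$.

Given $r>0$, let $l$ be the integer with $l<r\le l+1$. Let $\Lambda_r$ be the set of $C^l$ functions $f:\BBR\to\BBR$ such that $|f^{(l)}(x)-f^{(l)}(y)|\le|x-y|^{r-l}$ for all $x,y$. The Zolotarev distance of order $r$ is
\[
\zeta_r(\mu,\nu)=\sup_{f\in\Lambda_r}\Big(\int f\,d\mu-\int f\,d\nu\Big)\,.
\]
It equals the Wasserstein distance $W_r$ when $r\le1$, and $W_r\le c_r\zeta_r^{1/r}$ when $r>1$ (Rio \cite{Rio09}).

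The classical rates for martingales, due to Heyde and Brown \cite{HB70} and to Bolthausen \cite{Bo82}, concern the uniform distance. For $W_1$, R\"ollin \cite{Ro18} combined the methods of Lindeberg and Stein under the assumption $\langle M\rangle_n=V_n$ a.s. Dedecker, Merlev\`ede and Rio \cite[Theorem 2.1]{DMR22} stated a bound for $\zeta_r$, $0<r\le3$, which requires no such assumption. It is recalled in \eqref{DMR} below. The conditional variances enter it only through the sums
\begin{equation}\label{defB}
B_k=\sum_{j=k+1}^n\big(\E(\xi_j^2|{\mathcal F}_k)-\sigma_j^2\big)\,,\qquad 0\le k\le n\,,
\end{equation}
which makes it effective for mixing sequences and sequential dynamical systems.

Later results involve other quantities. For $r=1$, Fan and Su \cite{FS} obtain explicit constants, in terms of the individual norms $\Vert\E(\xi_k^2|{\mathcal F}_{k-1})-\sigma_k^2\Vert_1$. The bounds of Guo \cite{Guo} depend on $\langle M\rangle_n-V_n$. Multivariate martingales are treated by Fang, Koike and Su \cite{FKS} and by Bonis \cite{Bonis}. The bound of \cite{Bonis} contains a conditionally centered analogue of \eqref{defB}, together with further terms. To our knowledge, the argument of \cite{DMR22} is the only one available for \eqref{DMR} itself.

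That argument starts from two smoothing lemmas of \cite{DMR09} and a Lindeberg decomposition with derivatives up to the fourth order. A second Gaussian sequence is then introduced, and each second order term is expanded by another Lindeberg decomposition. Finally, two sums are compared with integrals through a logarithmic inequality, with two cases for each.

The aim of this paper is to give a more direct proof. We take a solution $u$ of the heat equation, we set $t_k^2=\delta^2+V_n-V_k$, and we follow the single sequence
\[
Z_k=u(t_k^2,M_k)+\tfrac12\,\partial_x^2u(t_k^2,M_k)\,B_k\,.
\]
Thanks to the second term, $Z_k-Z_{k-1}$ is centered up to the oscillation of $\partial_x^2u$ over one step. One estimate, \eqref{osc} below, therefore produces both the moment term and the conditional variance term. No auxiliary Gaussian sequence, fourth derivative or second decomposition is needed, and nothing is quoted from \cite{DMR09} or \cite{DMR22}. For $r\le2$ we obtain a slightly stronger inequality than \eqref{DMR}. For $r>2$, \eqref{DMR} is false as stated, and we prove a corrected form.

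The ingredients are not new. The smoothing at the scales $t_k$ and the role of the $B_k$ come from \cite{DMR22}, and our second term does the work of the exchange of summations made there. Adding such a corrector is the perturbed test function method (see Kushner \cite{Ku84}), which is akin to Gordin's decomposition \cite{Go69}. Evaluating a solution of the heat equation along partial sums goes back to Kolmogorov and Petrowsky (see \cite{Kh33}), and is also Peng's approach \cite{Peng}. The derivative bound \eqref{deriv} is classical (compare \cite[Lemma 6.1]{DMR09}), and the function $g$ used for $r>2$ in Lemma \ref{smooth} is a Richardson extrapolation. For $r\in\{1,2\}$ and $\langle M\rangle_n=V_n$, Guo \cite[Proposition 13]{Guo} already bounds the smoothing error directly and absorbs the Gaussian remainder in that of the martingale.

Section \ref{secmain} contains the statement, Section \ref{secCE} the counterexample, and Section \ref{secproofs} the proof. Throughout, $\E_k=\E(\cdot|{\mathcal F}_k)$, $N$ is a standard normal variable, and $Q_sf(x)=\E f(x+sN)$. The statements of \cite{DMR22} are cited from its arXiv version of January 2021.

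\section{Rates for Zolotarev distances}\label{secmain}

We keep the notations of \cite{DMR22} and assume that $V_n>0$. For $a\ge1$ and $t>0$, let
\[
\delta_n=\max_{1\le k\le n}\sigma_k\,,\qquad v_n(a)=a^2\delta_n^2+(1+a^{-2})V_n\,,
\]
\[
\psi_n(t)=\max_{k\le n,\ \sigma_k>0}\frac{\E\min(t\delta_n\xi_k^2,|\xi_k|^3)}{\sigma_k^2}\,.
\]
For $\delta>0$, let
\[
U_{\ell,n}(p)=\E\big((|\xi_{\ell-1}|\vee\sigma_{\ell-1})^{p-2}|B_{\ell-1}|\big)\,,\quad
L_n(p,r,\delta)=\sum_{\ell=2}^n\frac{U_{\ell,n}(p)}{(V_n-V_{\ell-1}+\delta^2)^{(p-r)/2}}\,.
\]
Theorem 2.1 of \cite{DMR22} asserts that, for $p\in\,]2,3]$ and $r\in\,]0,p]$, there are constants $C_{r,p}$ and $\kappa_r$ such that, for all $n\ge1$ and $a\ge1$,
\begin{multline}\label{DMR}
\zeta_r(P_{M_n},G_{V_n})\le4\sqrt2\,a^r\delta_n^r+C_{r,p}\Big(\delta_n^r\int_a^{\sqrt{v_n(a)}/\delta_n}\frac{dx}{x^{3-r}}\\
+\delta_n^{r-1}\int_a^{\sqrt{v_n(a)}/\delta_n}\frac{\psi_n(\kappa_rx)}{x^{2-r}}\,dx+L_n(p,r,a\delta_n)\Big)\,.
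\end{multline}

\begin{Theorem}\label{main}
Let $p\in\,]2,3]$, $r\in\,]0,p]$, $n\ge1$ and $a\ge1$. Then
\begin{multline}\label{bound}
\zeta_r(P_{M_n},G_{V_n})\le2a^r\delta_n^r+80\,\delta_n^{r-1}\int_a^{\sqrt{v_n(a)}/\delta_n}\frac{\psi_n(x)}{x^{2-r}}\,dx\\
+3L_n(p,r,a\delta_n)+14\,T_n(r,a)\,,
\end{multline}
where $T_n(r,a)=0$ if $r\le2$, and
\[
T_n(r,a)=\sum_{k=1}^n\E\big(|\xi_k|^r{\bf 1}_{\xi_k^2>v_n(a)}\big)\quad\text{if }r>2\,.
\]
\end{Theorem}

\begin{Remark}
For $r\le2$, this gives \eqref{DMR} with $C_{r,p}=80$ and $\kappa_r=1$, and shows that its first integral can be omitted. All the corollaries of \cite{DMR22} use only orders $r\le1$.
\end{Remark}

\begin{Remark}
For $r>2$, the term $T_n(r,a)$ cannot be removed, by Proposition \ref{CE} below. It vanishes if $\max_{k\le n}\Vert\xi_k\Vert_\infty^2\le v_n(a)$, and then \eqref{DMR} holds as stated. It also leaves unchanged the rates obtained under moments of order $p$. Indeed, if $\E|\xi_k|^p\le K\sigma_k^2$ for $k\le n$, then $\psi_n(x)\le K(x\delta_n)^{3-p}$, so the integral term in \eqref{bound} is at most $80Kv_n(a)^{(r+2-p)/2}$. Under the same assumption,
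\[
T_n(r,a)\le v_n(a)^{(r-p)/2}\sum_{k=1}^n\E|\xi_k|^p\le Kv_n(a)^{(r+2-p)/2}\,.
\]
\end{Remark}

\section{A lower bound for orders $r>2$}\label{secCE}

For independent variables, the right-hand side of \eqref{DMR} can be bounded in terms of the variances alone, whereas $\zeta_r$ controls the absolute moment of order $r$. These two facts are incompatible when $r>2$.

\begin{Proposition}\label{CE}
Let $2<r\le p\le3$, $n\ge1$ and $a\ge1$. Whatever the constants $C_{r,p}$ and $\kappa_r$, inequality \eqref{DMR} fails for some bounded, centered, iid variables $\xi_1,\dots,\xi_n$.
\end{Proposition}

\noindent{\it Proof of Proposition \ref{CE}.}
Let $c\ge1$. Take the $\xi_k$ independent, with their natural filtration, and such that
\[
\BBP(\xi_k=c)=\BBP(\xi_k=-c)=\frac1{2c^2}\,,\qquad\BBP(\xi_k=0)=1-\frac1{c^2}\,.
\]
Then $\sigma_k=1$, $L_n(p,r,a)=0$ and $\psi_n(t)\le t$. Hence the right-hand side of \eqref{DMR} is bounded uniformly in $c$. The function $f(x)=|x|^r/(r(r-1))$ belongs to $\Lambda_r$, because $f''(x)=|x|^{r-2}$. By the conditional Jensen inequality, $\E|M_n|^r\ge\E|\xi_1|^r=c^{r-2}$. Therefore
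\[
\zeta_r(P_{M_n},G_{V_n})\ge\frac{c^{r-2}-n^{r/2}\E|N|^r}{r(r-1)}\,,
\]
which tends to infinity with $c$. \qed

\medskip

In this example $T_n(r,a)=nc^{r-2}$ for large $c$, so that \eqref{bound} has the exact order of growth in $c$. The step of \cite{DMR22} which requires $r\le2$ is the uniform bound on the second derivative of the smoothed test function. For the function $f$ above, $(Q_sf)''$ is unbounded.

\section{Proofs}\label{secproofs}

\subsection{Proof of Theorem \ref{main}}

For $s>0$ and $h\ge0$, set
\[
\omega_s(h)=\begin{cases}s^{r-3}\min(h,s)&\text{if }r\le2\,,\\ \min(s^{r-3}h,\,h^{r-2})&\text{if }r>2\,.\end{cases}
\]
This function is nonincreasing in $s$. As a function of $h$, it is nondecreasing and concave, and it vanishes at $0$. Considering separately $h\le s$ and $h>s$, one sees that
\begin{equation}\label{holder}
\omega_s(h)\le s^{r-p}h^{p-2}\,.
\end{equation}
We deduce the theorem from the next result. For $r\le2$, it contains \cite[Proposition 5.1]{DMR22}, which is the form used in the applications of that paper.

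\begin{Proposition}\label{prop}
Let $p\in\,]2,3]$, $r\in\,]0,p]$, $\delta>0$ and $t_k=(\delta^2+V_n-V_k)^{1/2}$. Then
\begin{equation}\label{boundprop}
\zeta_r(P_{M_n},G_{V_n})\le2\delta^r+14\sum_{k=1}^n\E\big(\xi_k^2\,\omega_{t_k}(|\xi_k|)\big)+3L_n(p,r,\delta)\,.
\end{equation}
\end{Proposition}

Take $\delta=a\delta_n$ and $b=\sqrt{v_n(a)}$, so that $\delta=t_n\le\dots\le t_0\le b$. The function $\Psi(s)=\psi_n(s/\delta_n)$ is nondecreasing, and $\E(\xi_k^2\min(|\xi_k|,s))\le\sigma_k^2\Psi(s)$. The integral term in \eqref{bound} is $80I$, where $I=\int_\delta^b\Psi(s)s^{r-2}ds$. Since $14\times4\sqrt2<80$, it suffices to show that the sum $S$ in \eqref{boundprop} is at most $4\sqrt2\,I+T_n(r,a)$.

As $\sigma_k\le\delta$, we have $t_{k-1}^2=t_k^2+\sigma_k^2\le2t_k^2$, whence
\begin{equation}\label{sumint}
\sigma_k^2t_k^{r-3}=2\int_{t_k}^{t_{k-1}}s\,t_k^{r-3}\,ds\le2^{(5-r)/2}\int_{t_k}^{t_{k-1}}s^{r-2}ds\,.
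\end{equation}
If $r\le2$, this gives $S\le\sum_k\sigma_k^2t_k^{r-3}\Psi(t_k)\le4\sqrt2\,I$, as required.

If $r>2$, then $\omega_{t_k}(h)\le t_k^{r-3}\min(h,b)+h^{r-2}{\bf 1}_{h>b}$, and \eqref{sumint} gives
\[
S\le2\sqrt2\,\Psi(b)\int_\delta^bs^{r-2}ds+T_n(r,a)\,.
\]
The required bound follows, because $\Psi(s)\ge s\Psi(b)/b$ for $s\le b$, and so
\[
I\ge\Psi(b)\,\frac{b^r-\delta^r}{rb}\ge\Psi(b)\,\frac{b^{r-1}-\delta^{r-1}}{r}\ge\frac{\Psi(b)}2\int_\delta^bs^{r-2}ds\,.
\]
This proves the theorem. \qed

\subsection{Proof of Proposition \ref{prop}}

We first smooth the test function.

\begin{Lemma}\label{smooth}
Let $r\in\,]0,3]$, $f\in\Lambda_r$ and $\delta>0$. Set $g=f$ if $r\le2$, and $g=2f-Q_\delta f$ if $r>2$. Then $\Vert f-Q_\delta g\Vert_\infty\le\delta^r$ and, for all $s>0$ and $x,y\in\BBR$,
\begin{equation}\label{modulus}
|(Q_sg)''(x)-(Q_sg)''(y)|\le3\,\omega_s(|x-y|)\,.
\end{equation}
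\end{Lemma}

\noindent{\it Proof of Lemma \ref{smooth}.}
Let $H_i$ be the $i$-th Hermite polynomial, so that $\E H_i(N)=0$ and $\E H_i(N)^2=i!$ for $i\ge1$. Let $l<r\le l+1$ and $j>l$. Putting $l$ derivatives on $f$ and the others on the Gaussian density, we get
\[
(Q_sf)^{(j)}(x)=s^{l-j}\,\E\Big(\big(f^{(l)}(x+sN)-f^{(l)}(x)\big)H_{j-l}(N)\Big)\,.
\]
Since $\E|N|^{2(r-l)}\le1$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{deriv}
\Vert(Q_sf)^{(j)}\Vert_\infty\le\sqrt{(j-l)!}\;s^{r-j}\,.
\end{equation}

Let $r\le2$. Then \eqref{modulus} follows from \eqref{deriv} with $j=2$ and $j=3$, since $2\sqrt2$ and $\sqrt6$ are less than $3$. Next, $f(x+\delta N)-f(x)$ is bounded in absolute value by $|\delta N|^r$, after subtraction of the centered term $\delta Nf'(x)$ when $r>1$. Hence
\begin{equation}\label{approx}
\Vert f-Q_\delta f\Vert_\infty\le\delta^r\qquad\text{for all }r\le2\text{ and }f\in\Lambda_r\,.
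\end{equation}

Let $r>2$. The operators $Q_s$ preserve $\Lambda_r$, so $g/3$ and $Q_sg/3$ belong to $\Lambda_r$. Together with \eqref{deriv}, applied to $g/3$ with $j=3$ and $l=2$, this gives \eqref{modulus}. Finally, $f-Q_\delta g=F-Q_\delta F$, where $F=f-Q_\delta f$. Applying \eqref{approx} to $f''\in\Lambda_{r-2}$ gives $\Vert F''\Vert_\infty\le\delta^{r-2}$. Applying it again to $\delta^{2-r}F\in\Lambda_2$ gives $\Vert F-Q_\delta F\Vert_\infty\le\delta^r$. \qed

\medskip

We turn to the proposition. Fix $f\in\Lambda_r$, let $g$ be as in the lemma, and set $u(v,x)=Q_{\sqrt v}\,g(x)$ for $v>0$. Primes denote derivatives in $x$, so that $\partial_vu=u''/2$. With $B_k$ as in \eqref{defB}, let
\[
A_k=u''(t_k^2,M_k)\,,\qquad Z_k=u(t_k^2,M_k)+\tfrac12A_kB_k\qquad(0\le k\le n)\,.
\]
We may assume that $\xi_1,\dots,\xi_n$ belong to ${\mathbb L}^q$, $q=\max(r,2)$, for otherwise the right-hand side of \eqref{boundprop} is infinite. Then $B_k\in{\mathbb L}^{q/2}$. By \eqref{modulus}, $u^{(j)}(t_k^2,x)=O(1+|x|^{q-j})$ for $j=0,1,2$. H\"older's inequality therefore justifies all the expectations taken below.

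Since $B_n=0$, we have $Z_n=Q_\delta g(M_n)$. Since $A_0$ is not random and $\E B_0=0$, we have $\E Z_0=u(\delta^2+V_n,0)=\E\,Q_\delta g(\sqrt{V_n}N)$. By the lemma,
\begin{equation}\label{telescope}
\E f(M_n)-\E f(\sqrt{V_n}N)\le2\delta^r+\sum_{k=1}^n\E(Z_k-Z_{k-1})\,.
\end{equation}

Fix $k\in\{1,\dots,n\}$, and write $\omega=\omega_{t_k}$ and $m_k=|\xi_k|\vee\sigma_k$. For $v\in[t_k^2,t_{k-1}^2]$, we have $u''(t_{k-1}^2,x)=\E\,u''(v,x+cN)$ with $c=(t_{k-1}^2-v)^{1/2}\le\sigma_k$. By \eqref{modulus}, the bound $\omega_{\sqrt v}\le\omega$ and Jensen's inequality,
\[
|u''(v,y)-u''(t_{k-1}^2,x)|\le3\,\E\,\omega(|y-x|+\sigma_k|N|)\le3\,\omega(|y-x|+\sigma_k)
\]
for all reals $x,y$. As $\omega(2h)\le2\omega(h)$, we obtain the key estimate:
\begin{equation}\label{osc}
|u''(v,y)-A_{k-1}|\le6\,\omega(m_k)\quad\text{for }v\in[t_k^2,t_{k-1}^2]\text{ and }|y-M_{k-1}|\le|\xi_k|\,.
\end{equation}
In particular, $|A_k-A_{k-1}|\le6\,\omega(m_k)$.

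Apply Taylor's formula in space and the mean value theorem in time. For some $v$ and $y$ in the range of \eqref{osc},
\begin{align*}
u(t_k^2,M_k)-u(t_{k-1}^2,M_{k-1})&=\xi_ku'(t_k^2,M_{k-1})+\tfrac12\xi_k^2u''(t_k^2,y)-\tfrac12\sigma_k^2u''(v,M_{k-1})\\
&=\xi_ku'(t_k^2,M_{k-1})+\tfrac12A_{k-1}(\xi_k^2-\sigma_k^2)+R_k\,,
\end{align*}
where $|R_k|\le6m_k^2\,\omega(m_k)$ by \eqref{osc}. Consequently,
\begin{multline*}
Z_k-Z_{k-1}=\xi_ku'(t_k^2,M_{k-1})+\tfrac12A_{k-1}(\xi_k^2-\sigma_k^2+B_k-B_{k-1})\\
+R_k+\tfrac12(A_k-A_{k-1})B_k\,.
\end{multline*}
The first two terms are centered, because $\E_{k-1}(\xi_k)=0$ and $\E_{k-1}(\xi_k^2-\sigma_k^2+B_k)=B_{k-1}$. Thus
\begin{equation}\label{step}
\E(Z_k-Z_{k-1})\le6\,\E\big(m_k^2\,\omega(m_k)\big)+3\,\E\big(\omega(m_k)|B_k|\big)\,.
\end{equation}

The second term of \eqref{step} vanishes for $k=n$. By \eqref{holder}, it is at most $3t_k^{r-p}U_{k+1,n}(p)$ for $k<n$. These bounds add up to $3L_n(p,r,\delta)$.

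The first term of \eqref{step} vanishes if $\sigma_k=0$. Otherwise, by concavity, for every $h\ge0$,
\[
h^2\omega(h)\ge h^2\min(h/\sigma_k,1)\,\omega(\sigma_k)\ge(h^2-\sigma_k^2/4)\,\omega(\sigma_k)\,.
\]
Taking $h=|\xi_k|$ and integrating, we get $\sigma_k^2\omega(\sigma_k)\le\frac43\E(\xi_k^2\omega(|\xi_k|))$. Hence
\[
6\,\E\big(m_k^2\,\omega(m_k)\big)\le6\,\E\big(\xi_k^2\,\omega(|\xi_k|)\big)+6\,\sigma_k^2\,\omega(\sigma_k)\le14\,\E\big(\xi_k^2\,\omega(|\xi_k|)\big)\,.
\]
Inserting these bounds in \eqref{telescope} and taking the supremum over $f\in\Lambda_r$ proves \eqref{boundprop}. \qed

\end{document}
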